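\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=magenta, citecolor=cyan, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem*{thm-Girth}{Theorem~\ref{thm:Girth}}
\newtheorem*{thm-Diam}{Theorem~\ref{thm:Diam}}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ssminus}{\smallsetminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Girth}{\operatorname{\mathsf{Girth}}}
\newcommand{\Diam}{\operatorname{\mathsf{Diam}}}

\begin{document}

\title[On Girth Inequalities for Digraphs]{On Girth Inequalities for Digraphs\\ of Given Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the $n$ vertices of a digraph $D$ cannot be partitioned into $k\geq 2$ acyclic sets, we show that the length of a shortest directed cycle satisfies
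\[
\Girth(D)\leq C\,k\log^2 k\cdot n^{1/k},
\]
where $C$ is an absolute constant. This removes the factor $(\log n\log\log n)^{1-1/k}$ from the inequality of Keevash, Li, Mohar and Reed, and it matches their lower bound for every fixed $k$. It therefore settles, up to a constant factor for each number of colors, Mohar's question on the largest possible girth of such a digraph. The factor $k\log^2k$ is optimal up to a power of $\log k$. The inequality follows from a theorem on arbitrary digraphs: from any lists of size $k$, one can color the vertices so that all monochromatic strong components have weak diameter $O(k\log^2k\cdot n^{1/k})$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

For a finite digraph $D$, the \emph{girth} $\Girth(D)$ is the length of a shortest directed cycle. The \emph{chromatic number} $\chi(D)$, also called the dichromatic number, is the least number of colors in a vertex coloring with no monochromatic directed cycle \cite{NeumannLara}, \cite{Bokal}. Mohar asked how large the girth of a digraph can be when its order is given and $k$ colors do not suffice; see \cite[\S1]{KLMR}. That is, he asked for the growth of
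\[
G(k,n):=\max\{\,\Girth(D)\mid D\text{ has $n$ vertices and }\chi(D)>k\,\},\qquad n>k.
\]
In this article we determine the order of $G(k,n)$ for every fixed $k$.

\subsection{Undirected Graphs}

For proper colorings of undirected graphs, the corresponding question concerns odd cycles. Erd\H{o}s conjectured that a graph on $n$ vertices with chromatic number greater than $k+1$ has an odd cycle of length $O_k(n^{1/k})$. His conjecture follows from the case $m=2$ of the next theorem \cite{KST}.

\begin{thmalpha}[Kierstead--Szemer\'edi--Trotter] \label{thm:KST}
If a graph has at most $\lfloor r/(2k)\rfloor^k$ vertices and each of its balls of radius $r$ is $m$-colorable, then its chromatic number is at most $k(m-1)+1$.
\end{thmalpha}

See \cite{Bogdanov} for examples in the opposite direction. Theorem~\ref{thm:KST} applies to odd cycles because balls are bipartite when there are no short odd cycles. Digraphs have no such property: however large the girth is, the out-neighborhood of a single vertex may contain a copy of any digraph of that girth.

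\subsection{Directed Graphs}

The best previous bounds on $G(k,n)$ that we know of are those of \cite{KLMR}.

\begin{thmalpha}[Keevash--Li--Mohar--Reed] \label{thm:KLMR}
For $n>k\geq2$,
\[
\lfloor n^{1/k}\rfloor\leq G(k,n)\leq(3\log n\log\log n)^{1-1/k}\,n^{1/k}.
\]
\end{thmalpha}

For $k=2$, Mohar conjectured that the lower bound has the correct order \cite[\S1]{KLMR}. The logarithms in the upper bound are familiar from the work of Seymour \cite{Seymour}, by which a digraph of girth $g$ can be made acyclic by deleting $O((n/g)\log n\log\log n)$ vertices. Removing one color class at a time in this way gives an inequality of the shape above. A logarithmic loss in the number of deleted vertices is unavoidable in general. We show in \S\ref{sec:Girth} that it nevertheless does not affect $G(k,n)$, for any $k$.

\begin{thm-Girth}
There is an absolute constant $C$ with the following property. Let $k\geq2$, and let $D$ be a digraph on $n$ vertices with $\chi(D)>k$, or more generally one that is not $k$-choosable. Then
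\[
\Girth(D)\leq C\,k\log^2k\cdot n^{1/k}.
\]
In particular, $G(k,n)=\Theta(n^{1/k})$ for every fixed $k$.
\end{thm-Girth}

Here $D$ is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colors, colors can be chosen from the lists with no monochromatic directed cycle. The inequality improves on Theorem~\ref{thm:KLMR} throughout the range $2\leq k=o(\log n/\log\log n)$. The factor $k\log^2k$ cannot be replaced by $o(k/\log k)$; see Proposition~\ref{prop:Lower}.

\subsection{Weak Diameter}

We deduce Theorem~\ref{thm:Girth} from a statement with no hypothesis on the girth, proved in \S\ref{sec:Diam}. The \emph{weak diameter} of a set $X$ of vertices is $\Diam(X):=\max_{x,y\in X}d(x,y)$, where $d$ is the directed distance in the whole digraph.

\begin{thm-Diam}
There is an absolute constant $C$ with the following property. Let $k\geq2$, let $D$ be a digraph on $n$ vertices, and let each vertex be given a list of $k$ colors. Then colors can be chosen from the lists so that every monochromatic strongly connected set $X$ satisfies
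\[
\Diam(X)\leq C\,k\log^2k\cdot n^{1/k}.
\]
\end{thm-Diam}

The exponent $1/k$ is optimal. List colorings of small weak diameter have been studied for undirected graphs on surfaces and in minor-closed classes \cite{DvorakNorin}, \cite{CrouchLiu}. Theorem~\ref{thm:Diam} applies to all undirected graphs, regarded as symmetric digraphs.

The proof is variational. We choose a minimizing object, modify it along a metric sphere, and add up the resulting inequalities over the radii. This technique comes from systolic geometry. It was used for nearly minimizing hypersurfaces by Guth \cite{Guth} and in Nakamura's Area Comparison Lemma \cite[\S2.2]{Nakamura}, and for separating sets by Papasoglu \cite{Papasoglu}. We also use three known devices from graph decomposition. The cost of a sphere is charged to the ball inside it, as in Awerbuch \cite{Awerbuch}. The width of the annuli varies with the scale, as in Seymour \cite{Seymour}. Sets of small weak diameter are found as intersections of an out-ball with an in-ball, as in directed low-diameter decompositions \cite{BNW}, \cite{BFHL}.

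The new ingredient is the quantity that we minimize. It is a quadratic energy, defined in \S\ref{sec:Cut}, of partial decompositions for all the colors at once. It lets the fine cuts of each color avoid the coarse cuts of the others.

\subsection{Conventions}

Digraphs are finite and have no loops; opposite arcs are allowed. From now on, paths and cycles are directed. We write $d(x,y)$ for the length of a shortest path from $x$ to $y$, with $d(x,y)=\infty$ if there is none. A set of vertices is \emph{strongly connected} if it induces a strongly connected subdigraph. For a function $w$ on the vertices we write $w(X):=\sum_{v\in X}w(v)$, and $\one_X$ is the indicator function of $X$. Pairs of vertices are ordered, and their two entries may coincide. The base of $\log$ is $2$. We make no attempt to optimize numerical constants.

\section{Minimizing Cut Systems} \label{sec:Cut}

In this section, we define cut systems and their energy, and we prove a local inequality for systems of least energy. Throughout \S\ref{sec:Cut} and \S\ref{sec:Diam}, we fix an integer $k\geq2$, a digraph $D$ on a set $V$ of $n\geq1$ vertices, and a list $L(v)$ of exactly $k$ colors for each $v\in V$. For each color $c$ that occurs in a list, we put $V_c:=\{v\mid c\in L(v)\}$.

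\subsection{Radii} \label{ssec:Radii}

We use the constants
\[
\beta:=2^{14},\qquad A:=2^{110},\qquad p:=20+\lceil\log k\rceil .
\]
For integers $t\geq0$, define $\lambda_t>0$ by
\[
\lambda_t^{2k}=2kn^2\cdot2^{-t},
\]
and let $T$ be the least integer with $\lambda_T<1$. Put $\sigma(0):=0$, and $\sigma(t):=20+(t-1)p$ for $t\geq1$. Define
\begin{align} \label{eqn:Widths}
\rho_j:=\Big\lceil A\lambda_t\Big(1+\frac{k}{t+1}\Big)\Big\rceil
\qquad\text{for }0\leq t<T\text{ and }\sigma(t)\leq j<\sigma(t+1).
\end{align}
The \emph{radii} $r_0>r_1>\dots>r_{\sigma(T)}=0$ are the integers determined by $r_j-r_{j+1}=\rho_j$.

\begin{lem} \label{lem:Radius}
We have $r_0\leq4Apk(9+\ln k)\,n^{1/k}=O(k\log^2k\cdot n^{1/k})$.
\end{lem}

\begin{proof}
Each $t$ accounts for at most $p$ indices $j$, and rounding up in \eqref{eqn:Widths} at most doubles the value. Also, $\lambda_t\leq2n^{1/k}\,2^{-t/(2k)}$. Since $2^{-1/(2k)}\leq1-1/(4k)$, we have $\sum_{t\geq0}2^{-t/(2k)}\leq4k$. Splitting the next sum at $t=k$ gives
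\[
\sum_{t\geq0}2^{-t/(2k)}\frac{k}{t+1}\leq k(1+\ln k)+4k .
\]
The bound on $r_0=\sum_j\rho_j$ follows.
\end{proof}

Let $\ell(x,y)$ be the number of indices $j\in\{1,\dots,\sigma(T)\}$ with $d(x,y)\leq r_j$. For $0\leq i\leq\sigma(T)$, define the kernel
\[
\varphi_i(x,y):=4^{-\max\{i-\ell(x,y),\,0\}} .
\]
The following properties are immediate.
\begin{itemize}
\item[(K1)] $4^{-i}\leq\varphi_i\leq1$. In particular, $\varphi_0\equiv1$.
\item[(K2)] If $d(x,y)\leq r_j$, then $\varphi_i(x,y)=1$ for $i\leq j$, and $\varphi_i(x,y)\geq4^{j-i}$ for $i\geq j$.
\item[(K3)] If $d(x,y)>r_{i+1}$, then $\varphi_{i+1}(x,y)=\varphi_i(x,y)/4$.
\end{itemize}

\subsection{Cut Systems} \label{ssec:Systems}

Call a set of vertices \emph{wide} if it is strongly connected and has weak diameter greater than $2r_0$. A \emph{cut system} consists of the following data for each color $c$:
\begin{itemize}
\item[(i)] a set $F_c\subset V_c$;
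\item[(ii)] a family of pairwise disjoint non-empty subsets of $V_c\ssminus F_c$, called the \emph{cells} of color $c$, such that every wide subset of $V_c\ssminus F_c$ lies in one of them;
\item[(iii)] an \emph{age} $a(P)\in\{0,\dots,T\}$ for each cell $P$.
\end{itemize}
Cells of different colors are regarded as distinct, even when they agree as sets. Each vertex lies in at most $k$ cells.

The set $F_c$ consists of the vertices that have given up the color $c$. Let $m(v)$ be the number of colors $c$ with $v\in F_c$, and call $v$ \emph{blocked} if $m(v)=k$. Our goal is a cut system with no cells and no blocked vertices.

Let $P$ be a cell of color $c$, let $x\in P$, and let $s\in\{1,\dots,r_0\}$. Partition $P$ into
\begin{align*}
R&:=\{v\in P\mid d(x,v)<s,\ d(v,x)<s\},\\
I&:=\{v\in P\mid d(x,v)<s<d(v,x)\},\\
O&:=\{v\in P\mid d(x,v)>s\},\\
S&:=\{v\in P\mid d(x,v)=s\}\cup\{v\in P\mid d(x,v)<s=d(v,x)\}.
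\end{align*}
The \emph{surgery} on $P$ with center $x$ and radius $s$ adds $S$ to $F_c$ and replaces $P$ by two cells of color $c$: the cell $I$ with age $0$, and the cell $O$ with age $a(P)$. Empty cells are omitted.

\begin{lem} \label{lem:Surgery}
The result of a surgery is a cut system.
\end{lem}

\begin{proof}
For an arc from $u$ to $v$, we have $d(x,v)\leq d(x,u)+1$ and $d(u,x)\leq d(v,x)+1$. Hence no arc goes from $R\cup I$ to $O$, and no arc goes from $I$ to $R$. A strongly connected subset of $P\ssminus S$ therefore lies in one of $R$, $I$, $O$. Any two vertices $u,v\in R$ satisfy $d(u,v)\leq d(u,x)+d(x,v)<2r_0$, so $R$ contains no wide set.
\end{proof}

\subsection{Energy} \label{ssec:Energy}

Fix a cut system and a number $\lambda\geq1$. The \emph{weight} of a vertex is
\[
w(v):=\lambda^{m(v)}\prod_{P\ni v}2^{a(P)/k}\ \geq1,
\]
where the product is over the cells of all colors that contain $v$. For a cell $P$, put $\varphi_P:=\varphi_{\sigma(a(P))}$. Put $f(P):=1$ if $a(P)=0$, and $f(P):=\beta$ otherwise. Define
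\begin{align} \label{eqn:H}
H(x,y):=\sum_{P\ni x,y}f(P)\,\varphi_P(x,y)\;+\;k\max_{\substack{P\ni x,y\\ a(P)\geq2}}\varphi_P(x,y),
\end{align}
where an empty maximum is $0$. Note that $0\leq H\leq(\beta+1)k$. With $Z$ the set of blocked vertices, put
\[
E:=\sum_{x,y\in V}H(x,y)\,w(x)w(y),\qquad \Phi_\lambda:=E+\lambda^{2k}|Z| .
\]
We call $\Phi_\lambda$ the \emph{energy} of the cut system. It is non-decreasing in $\lambda$. The share of $E$ that involves a vertex $v$ is measured by
\[
\mu(v):=w(v)\sum_{u\in V}\big(H(u,v)+H(v,u)\big)w(u).
\]
Since $\mu(V)=2E$ and each vertex lies in at most $k$ cells,
\begin{align} \label{eqn:Mu}
\sum_P\mu(P)\leq2kE .
\end{align}

For $0\leq t<T$, a cut system is \emph{$t$-minimizing} if it minimizes $\Phi_{\lambda_t}$ among the finitely many cut systems in which all ages are at most $t$. For such a system, $w$, $E$ and $\mu$ are always computed with $\lambda=\lambda_t$.

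Reversing all arcs of $D$ transposes $d$ and $H$. It leaves the radii, the wide sets, $w$, $\mu$ and $\Phi_\lambda$ unchanged. Hence a $t$-minimizing system for $D$ is also $t$-minimizing for the reversed digraph.

\begin{rem}
The definitions can be read as follows. Raising the age of a cell discounts its distant pairs, at the price of a slight increase in its weights. A surgery takes this increase back inside a ball, and the saving pays for the factor $\lambda$ on the sphere $S$. The maximum in \eqref{eqn:H} makes the saving large enough to pay also for the pairs inside $S$, which may be counted by up to $k-1$ other cells.
\end{rem}

\subsection{Energy Comparison} \label{ssec:Comparison}

In this subsection, we fix a $t$-minimizing cut system, a cell $P$ of age $a$, a vertex $x\in P$, and an index $i$ with $\sigma(a)\leq i<\sigma(a+1)$. We write
\[
\lambda:=\lambda_t,\qquad\eta:=1-2^{-a/k},\qquad B_j:=\{v\in P\mid d(x,v)\leq r_j\}.
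\]
The following pairs will be separated by each of the surgeries that we consider:
\[
\Pi:=\{(u,y)\in P\times P\mid d(x,y)\leq r_{i+1},\ \ d(u,y)\leq r_{i+1},\ \ d(u,x)\leq d(x,u)\}.
\]
We compare their total weight with a smoothed weight of the out-ball around $x$. These two quantities are
\[
\tau(x):=\sum_{(u,y)\in\Pi}w(u)w(y),\qquad b^+(x):=\sum_{y\in P}\varphi_i(x,y)\,w(y).
\]

\begin{lem}[Energy Comparison Lemma] \label{lem:Comparison}
Put $\varepsilon:=\min\{a,1\}$. For $0\leq j\leq i$,
\begin{align} \label{eqn:Comparison}
\frac{f(P)}{2}\,\tau(x)+\frac{\eta}{4}\,\mu(B_{j+1})
\leq\frac{4\lambda}{\rho_j}\,\mu(B_j)+\Big(\varepsilon+\frac{32\beta k\lambda^2}{\rho_j^2}\Big)w(B_j)^2 .
\end{align}
\end{lem}

\begin{proof}
Consider the $\rho_j$ surgeries on $P$ with center $x$ and radius $s$, where $r_{j+1}<s\leq r_j$. Their sets $S$ lie in $B_j$, and each vertex belongs to $S$ for at most two values of $s$. Thus fewer than half of the radii have $w(S)>4w(B_j)/\rho_j$, and the same is true with $\mu$ in place of $w$. Choose $s$ with
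\begin{align} \label{eqn:Light}
w(S)\leq4w(B_j)/\rho_j,\qquad\mu(S)\leq4\mu(B_j)/\rho_j,
\end{align}
and perform that surgery. We use primes for the quantities of the new system.

We first compare $H'$ with $H$. If $(u,y)\in\Pi$, then $y\notin O$ because $d(x,y)\leq r_{i+1}<s$, and $u\notin I$ because $d(u,x)\leq d(x,u)$. So neither new cell contains both $u$ and $y$. On the other hand, $\varphi_P(u,y)=1$ by (K2). The cell $O$ contributes to \eqref{eqn:H} on $O\times O$ exactly as $P$ did. The cell $I$ contributes $1$ to the sum on $I\times I$ and nothing to the maximum; when $a=0$, this too is exactly what $P$ contributed. Consequently,
\[
H'\leq H^\circ+\varepsilon\one_{I\times I},\qquad\text{where }H^\circ:=H-f(P)\one_\Pi\text{ satisfies }0\leq H^\circ\leq H .
\]

We next compare the weights. They are multiplied by $1-\eta$ on $R\cup I$ and by $\lambda(1-\eta)$ on $S$, and they are unchanged elsewhere. Since $B_{j+1}\subset R\cup I\cup S$,
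\[
w'\leq(\alpha+\lambda\one_S)\,w,\qquad\text{where }\alpha:=1-\eta\one_{B_{j+1}}\text{ takes values in }[0,1].
\]
Also $w'(I)\leq w(B_j)$. Expanding the product $w'(u)w'(v)$, we obtain
\begin{align} \label{eqn:Expand}
E'\leq Q+\lambda\mu(S)+(\beta+1)k\lambda^2w(S)^2+\varepsilon\,w(B_j)^2,
\end{align}
where $Q:=\sum_{u,v}H^\circ(u,v)\,\alpha(u)\alpha(v)\,w(u)w(v)$. From $\alpha\leq1$ we get $Q\leq E-f(P)\tau(x)$. From $H^\circ\leq H$ and $\alpha(u)\alpha(v)\leq(\alpha(u)+\alpha(v))/2$ we get $Q\leq E-\eta\mu(B_{j+1})/2$. The average of these two bounds is
\begin{align} \label{eqn:Saving}
Q\leq E-\frac{f(P)}{2}\,\tau(x)-\frac{\eta}{4}\,\mu(B_{j+1}).
\end{align}

Finally, a newly blocked vertex $v$ lies in $S$ and had $m(v)=k-1$, so that $\lambda^{2k}\leq\lambda^2w(v)^2$. Hence $\lambda^{2k}(|Z'|-|Z|)\leq\lambda^2w(S)^2$. All ages in the new system are at most $t$, so $\Phi'_\lambda\geq\Phi_\lambda$ by minimality. Together with \eqref{eqn:Expand}, \eqref{eqn:Saving} and $(\beta+1)k+1\leq2\beta k$, this gives
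\[
\frac{f(P)}{2}\,\tau(x)+\frac{\eta}{4}\,\mu(B_{j+1})\leq\lambda\mu(S)+2\beta k\lambda^2w(S)^2+\varepsilon\,w(B_j)^2 .
\]
Substituting \eqref{eqn:Light} yields \eqref{eqn:Comparison}.
\end{proof}

When we add these inequalities with geometric coefficients, the cost of each sphere, except the outermost one, is absorbed by the saving from the next larger surgery.

\begin{lem} \label{lem:Local}
In the same setting,
\[
\tau(x)\leq2^{-10}\Big(b^+(x)^2+32^{-i}\,\frac{\mu(P)}{k}\Big).
\]
\end{lem}

\begin{proof}
Write $\tau=\tau(x)$ and $b=b^+(x)$. By (K2), we have $w(B_j)\leq4^{i-j}b$ for $0\leq j\leq i$. By \eqref{eqn:Widths} and $\lambda\leq\lambda_0$,
\begin{align} \label{eqn:Outer}
\lambda/\rho_j\leq1/(Ak)\qquad\text{for }0\leq j\leq19 .
\end{align}

Suppose first that $a=0$. Then $i\leq19$, $f(P)=1$ and $\varepsilon=0$. The case $j=i$ of \eqref{eqn:Comparison} gives
\[
\tau\leq\frac{8}{A}\cdot\frac{\mu(P)}{k}+\frac{64\beta}{A^2}\,b^2=2^{-107}\,\frac{\mu(P)}{k}+2^{-200}\,b^2 .
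\]
This suffices, since $2^{-10}\,32^{-i}\geq2^{-105}$.

Suppose now that $a\geq1$, so that $f(P)=\beta$ and $\varepsilon=1$. From $2^{a/k}\geq1+a/(2k)$ we get $\eta\geq a/(a+2k)$. For $j\leq i$ we have $j<\sigma(a+1)$, and $\lambda\leq\lambda_a$ because $a\leq t$. Hence \eqref{eqn:Widths} gives
\[
\frac{\lambda}{\rho_j}\leq\frac1A\cdot\frac{a+1}{a+1+k}\leq\frac1A\cdot\frac{4a}{a+2k}\leq\frac{4\eta}{A}.
\]
Put $\Gamma:=\beta+\eta k$. The coefficients on the right side of \eqref{eqn:Comparison} then satisfy
\begin{align} \label{eqn:Coefficients}
\frac{4\lambda}{\rho_j}\leq\frac{\eta}{256},\qquad
1+\frac{32\beta k\lambda^2}{\rho_j^2}\leq1+\frac{512\beta}{A^2}\,\eta^2k\leq\frac{\Gamma}{\beta}.
\end{align}

We claim that the left side of \eqref{eqn:Comparison} is at least $\Gamma\tau/8+\eta\mu(B_{j+1})/8$. If $a=1$, this holds because $\eta k\leq1$. If $a\geq2$, then every $(u,y)\in\Pi$ has $y\in B_{j+1}$, and $H(u,y)\geq k$ by the second term of \eqref{eqn:H}. Thus $\mu(B_{j+1})\geq k\tau$, and the claim holds again. We have shown that
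\[
\frac{\Gamma}{8}\,\tau+\frac{\eta}{8}\,\mu(B_{j+1})\leq\frac{4\lambda}{\rho_j}\,\mu(B_j)+\frac{\Gamma}{\beta}\,16^{i-j}b^2\qquad(0\leq j\leq i).
\]

Multiply the $j$th inequality by $32^{j-i}$ and sum over $j$. For $j\geq1$, the coefficient of $\mu(B_j)$ on the right is at most $32^{j-i}\eta/256$ by \eqref{eqn:Coefficients}. This equals its coefficient $32^{j-1-i}\eta/8$ on the left, so these terms may be dropped. For $j=0$, we use \eqref{eqn:Outer} and $B_0\subset P$. Since $\sum_{j\leq i}2^{j-i}\leq2$, we are left with
\[
\frac{\Gamma}{8}\,\tau\leq32^{-i}\,\frac{4\mu(P)}{Ak}+\frac{2\Gamma}{\beta}\,b^2 .
\]
The lemma follows, because $16/\beta=2^{-10}$ and $32/(A\Gamma)\leq2^{-10}$.
\end{proof}

\section{Colorings of Small Weak Diameter} \label{sec:Diam}

In this section, we prove Theorem~\ref{thm:Diam}. We first deduce from Lemma~\ref{lem:Local} that close pairs carry little of the energy of a minimizing system. It follows that raising all the ages at least halves the energy, and we repeat this until no cell remains.

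\subsection{Close Pairs} \label{ssec:Close}

For a cell $P$ and an index $i$, put
\[
M_i(P):=\sum_{x,y\in P}\varphi_i(x,y)\,w(x)w(y).
\]

\begin{lem} \label{lem:Decay}
In a $t$-minimizing cut system, every cell $P$ of age $a$ satisfies
\[
M_{\sigma(a+1)}(P)\leq2^{\sigma(a)-\sigma(a+1)}\Big(M_{\sigma(a)}(P)+\frac{\mu(P)}{k}\Big).
\]
\end{lem}

\begin{proof}
Write $M_i=M_i(P)$ and $\nu=\mu(P)/k$. Fix $i$ with $\sigma(a)\leq i<\sigma(a+1)$, and put $\theta:=(32^{-i}\nu)^{1/2}$. Call a pair $(x,y)\in P\times P$ \emph{close} if $d(x,y)\leq r_{i+1}$, and let $N$ be the sum of $w(x)w(y)$ over the close pairs. We claim that
\begin{align} \label{eqn:Close}
N\leq\tfrac18\big(M_i+\theta\,w(P)\big).
\end{align}

Let $b^+$ and $\tau$ be as in \S\ref{ssec:Comparison}, and put $b^-(y):=\sum_{x\in P}\varphi_i(x,y)w(x)$. Then
\[
\sum_{x\in P}w(x)\,b^+(x)=\sum_{y\in P}w(y)\,b^-(y)=M_i .
\]
Given $X,Y\subset P$, define for $x\in X$ and $y\in Y$
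\[
\deg^+(x):=w\big(\{y'\in Y\mid(x,y')\text{ is close}\}\big),\quad
\deg^-(y):=w\big(\{x'\in X\mid(x',y)\text{ is close}\}\big).
\]
Start with $X=Y=P$. As long as possible, delete from $X$ a vertex $x$ with $\deg^+(x)\leq(b^+(x)+\theta)/16$, or delete from $Y$ a vertex $y$ with $\deg^-(y)\leq(b^-(y)+\theta)/16$, and recompute the degrees. The close pairs removed from $X\times Y$ in this process have total weight at most $2(M_i+\theta w(P))/16$. So \eqref{eqn:Close} holds if $X$ or $Y$ is empty at the end.

Suppose that both are non-empty at the end. Reversing the arcs of $D$ exchanges the roles of $X$ and $Y$ and preserves minimality. We may therefore assume that
\[
\sum_{x\in X}w(x)\deg^+(x)^2\leq\sum_{y\in Y}w(y)\deg^-(y)^2 .
\]
The right side is the sum of $w(x)w(u)w(y)$ over the triples $(x,u,y)\in X\times X\times Y$ in which both $(x,y)$ and $(u,y)$ are close. By the symmetry between $x$ and $u$, the triples with $d(u,x)\leq d(x,u)$ make up at least half of this sum. For each such triple, the pair $(u,y)$ is counted in $\tau(x)$. Thus
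\[
\sum_{x\in X}w(x)\,\tau(x)\geq\frac12\sum_{x\in X}w(x)\deg^+(x)^2 .
\]
Hence some $x\in X$ satisfies
\[
\tau(x)\geq\tfrac12\deg^+(x)^2>2^{-9}\big(b^+(x)+\theta\big)^2\geq2^{-9}\big(b^+(x)^2+32^{-i}\nu\big).
\]
This contradicts Lemma~\ref{lem:Local}, and \eqref{eqn:Close} is proved.

By (K1), we have $w(P)^2\leq4^iM_i$, and so
\[
\theta\,w(P)\leq(8^{-i}\nu M_i)^{1/2}\leq\tfrac12(M_i+8^{-i}\nu).
\]
By (K3) and \eqref{eqn:Close},
\[
M_{i+1}\leq\tfrac14M_i+N\leq\tfrac{7}{16}M_i+\tfrac1{16}8^{-i}\nu .
\]
Therefore $M_{i+1}+8^{-(i+1)}\nu\leq\frac12(M_i+8^{-i}\nu)$. Applying this inequality for $i=\sigma(a),\dots,\sigma(a+1)-1$ proves the lemma.
\end{proof}

\subsection{Raising the Ages} \label{ssec:Aging}

\begin{prop} \label{prop:Aging}
Suppose that a $t$-minimizing cut system has no blocked vertices. Then raising the age of every cell by $1$ multiplies $\Phi_{\lambda_t}$ by at most $1/2$.
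\end{prop}

\begin{proof}
No vertex becomes blocked, so it suffices to compare $E$ with its new value $E'$. Each weight is multiplied by at most $2$. In the new function $H$, we bound the maximum in \eqref{eqn:H} by the corresponding sum. This gives
\[
E'\leq4\sum_P\gamma(P)\,M_{\sigma(a(P)+1)}(P),
\]
where the ages and weights on the right are the old ones, $\gamma(P):=\beta$ if $a(P)=0$, and $\gamma(P):=\beta+k\leq\beta k$ otherwise.

The difference $\sigma(a+1)-\sigma(a)$ equals $20$ for $a=0$, and it equals $p\geq20+\log k$ for $a\geq1$. In both cases,
\[
\gamma(P)\,2^{\sigma(a(P))-\sigma(a(P)+1)}\leq2^{-20}\beta=\tfrac1{64}.
\]
Moreover $\sum_PM_{\sigma(a(P))}(P)\leq E$, since $f(P)\geq1$. By Lemma~\ref{lem:Decay} and \eqref{eqn:Mu},
\[
E'\leq\frac1{16}\sum_P\Big(M_{\sigma(a(P))}(P)+\frac{\mu(P)}{k}\Big)\leq\frac{3}{16}E\leq\frac12E. \qedhere
\]
\end{proof}

The energy $\lambda_t^{2k}$ of a blocked vertex is halved when $t$ increases by $1$. By Proposition~\ref{prop:Aging}, the least energy of a cut system decreases at least as fast, so no vertex ever has to be blocked.

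\begin{thm} \label{thm:Diam}
There is an absolute constant $C$ with the following property. Let $k\geq2$, let $D$ be a digraph on $n$ vertices, and let each vertex be given a list of $k$ colors. Then colors can be chosen from the lists so that every monochromatic strongly connected set $X$ satisfies
\[
\Diam(X)\leq C\,k\log^2k\cdot n^{1/k}.
\]
\end{thm}

\begin{proof}
We show by induction that for each $0\leq t<T$ there is a cut system, with all ages at most $t$, such that
\begin{align} \label{eqn:Induction}
\Phi_{\lambda_t}<\lambda_t^{2k}.
\end{align}
For $t=0$, take $F_c=\varnothing$ and a single cell $V_c$ of age $0$ for each color $c$. All weights are $1$, and the energy is $\sum_c|V_c|^2\leq n\sum_c|V_c|=kn^2<\lambda_0^{2k}$.

Suppose that the assertion holds for some $t<T$. Then a $t$-minimizing system satisfies \eqref{eqn:Induction}, and so it has no blocked vertices. By Proposition~\ref{prop:Aging}, raising its ages gives a system with ages at most $t+1$ and
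\begin{align} \label{eqn:Step}
\Phi_{\lambda_t}<\lambda_t^{2k}/2=\lambda_{t+1}^{2k}.
\end{align}
If $t+1<T$, then $1\leq\lambda_{t+1}\leq\lambda_t$, and hence $\Phi_{\lambda_{t+1}}\leq\Phi_{\lambda_t}$. This completes the induction.

For $t=T-1$, the inequality \eqref{eqn:Step} gives a cut system with $\Phi_{\lambda_{T-1}}<1$. A blocked vertex would contribute at least $1$ to this energy. So would a vertex $v$ of a cell, because $w(v)\geq1$ and $H(v,v)\geq1$ by (K2). Thus the system has no blocked vertices and no cells.

Give each vertex $v$ a color $c\in L(v)$ with $v\notin F_c$. The vertices of color $c$ lie in $V_c\ssminus F_c$, and this set has no wide subset since there are no cells. So every monochromatic strongly connected set has weak diameter at most $2r_0$. Lemma~\ref{lem:Radius} completes the proof.
\end{proof}

We record a directed counterpart of Theorem~\ref{thm:KST}.

\begin{coro} \label{coro:Local}
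Let $k\geq2$, let $C$ be the constant of Theorem~\ref{thm:Diam}, and let $D$ be a digraph on $n$ vertices. Suppose that every set of weak diameter at most $Ck\log^2k\cdot n^{1/k}$ induces a subdigraph of chromatic number at most $m$. Then $\chi(D)\leq km$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:Diam} with all lists equal, and split each monochromatic strong component into at most $m$ acyclic shades of its color. A cycle of a single shade would lie in one such component, which is impossible.
\end{proof}

\section{Girth and Chromatic Number} \label{sec:Girth}

In this section, we deduce the girth inequality and discuss its sharpness, first in $n$ and then in $k$.

\subsection{Short Cycles}

\begin{thm} \label{thm:Girth}
There is an absolute constant $C$ with the following property. Let $k\geq2$, and let $D$ be a digraph on $n$ vertices with $\chi(D)>k$, or more generally one that is not $k$-choosable. Then
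\[
\Girth(D)\leq C\,k\log^2k\cdot n^{1/k}.
\]
In particular, $G(k,n)=\Theta(n^{1/k})$ for every fixed $k$.
\end{thm}

\begin{proof}
Take lists of size $k$ from which every coloring has a monochromatic cycle; if $\chi(D)>k$, equal lists will do. Color $D$ as in Theorem~\ref{thm:Diam}. Let $X$ be the vertex set of a monochromatic cycle, and take an arc of this cycle, from $u$ to $v$. This arc and a shortest path from $v$ to $u$ form a cycle of length at most $\Diam(X)+1$. The inequality follows after enlarging $C$. The last statement follows from the lower bound in Theorem~\ref{thm:KLMR}.
\end{proof}

Equivalently, we obtain the order of the smallest digraphs with prescribed girth and chromatic number.

\begin{coro} \label{coro:Order}
For $k,g\geq2$, let $n(k,g)$ be the least number of vertices in a digraph with girth at least $g$ and chromatic number greater than $k$. Then
\[
\Big(\frac{g}{Ck\log^2k}\Big)^k\leq n(k,g)\leq g^k .
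\]
\end{coro}

\begin{proof}
The first inequality is Theorem~\ref{thm:Girth}. The second is the lower bound in Theorem~\ref{thm:KLMR}, and we recall a construction for completeness. Let $D_0$ be a single vertex. Form $D_k$ from $g$ cyclically ordered copies of $D_{k-1}$ by adding all arcs from each copy to the next. For $k\geq1$, the digraph $D_k$ has $g^k$ vertices and girth $g$. By induction, a $k$-coloring of $D_k$ with no monochromatic cycle would use all $k$ colors on each copy. Choosing a vertex of the first color in each copy would then give a monochromatic cycle. Hence $\chi(D_k)>k$.
\end{proof}

\begin{rem}
Every cycle of $D_k$ has weak diameter at least $g-1$. So the exponent $1/k$ is optimal in Theorem~\ref{thm:Diam} as well.
\end{rem}

\subsection{Dependence on the Number of Colors}

By Theorem~\ref{thm:Girth}, the optimal constant
\[
C_k:=\sup_{n>k}\,G(k,n)\,n^{-1/k}
\]
is finite for every $k\geq2$. It is not bounded in $k$. This follows from Erd\H{o}s's deletion argument \cite{Erdos}, which was adapted to digraphs in \cite{Bokal}.

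\begin{prop} \label{prop:Lower}
For all sufficiently large $k$,
\[
\frac{k}{10\log k}\leq C_k\leq C\,k\log^2k .
\]
\end{prop}

\begin{proof}
Only the first inequality remains to be proved. On $n=2^k$ vertices, include each possible arc independently with probability $q=50k^2/n$. Let $g=\lfloor k/(2\log(50k^2))\rfloor$. The expected number of cycles of length at most $g$ is at most $\sum_{l=2}^g(qn)^l\leq2\sqrt n$. So, with probability tending to $1$, there are at most $n/2$ of them.

For large $k$, an acyclic set of at least $n/(2k)$ vertices contains disjoint sets $X$ and $Y$, each of size at least $n/(5k)$, with no arc from $Y$ to $X$. To see this, split a topological ordering in the middle. The probability that such $X$ and $Y$ exist is at most $3^n\exp(-qn^2/(25k^2))=(3/e^2)^n$, which tends to $0$.

Choose a digraph with at most $n/2$ cycles of length at most $g$ and with no such $X$ and $Y$. Delete a vertex from each of these cycles. At least $n/2$ vertices remain, so the chromatic number exceeds $k$. After adding isolated vertices, we obtain $G(k,2^k)\geq g+1\geq k/(5\log k)$ for large $k$. Since $n^{1/k}=2$, the claim follows.
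\end{proof}

\begin{rem}
We have not determined the power of $\log k$ in $C_k$. The examples in Proposition~\ref{prop:Lower} have only $2^k$ vertices, and we also do not know whether $\limsup_{n\to\infty}G(k,n)\,n^{-1/k}$ is bounded independently of $k$.
\end{rem}

\end{document}
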